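\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\Tan}{\mathrm{Tan}}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the vanishing viscosity limit]{A Short Proof of the Vanishing Viscosity Limit for Hamilton--Jacobi Equations in the Wasserstein Space}
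\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ceccherini Silberstein and Tonon showed that viscosity solutions of semilinear Hamilton--Jacobi equations on the Wasserstein space converge at rate $\sqrt\eps$ to the first order solution as the intensity $\eps$ of the idiosyncratic noise vanishes. We give a short proof of this theorem. Variables are doubled in a Hilbert space of random variables, where all test functions are quadratic, and no pointwise information on the optimal density is needed. The proof gives an explicit constant and removes the Lipschitz and weak continuity assumptions on the first order solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note compares two Hamilton--Jacobi equations posed on $[0,T)\times\cP_2(\R^d)$: the first order equation
\begin{equation}\label{HJ0}
-\partial_tU(t,\mu)+\int_{\R^d}H\bigl(x,\partial_\mu U(t,\mu,x),\mu\bigr)\,d\mu(x)=0,
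\end{equation}
and its perturbation by an idiosyncratic noise of intensity $\eps>0$,
\begin{equation}\label{HJe}
-\partial_tU^\eps(t,\mu)+\int_{\R^d}H\bigl(x,\partial_\mu U^\eps(t,\mu,x),\mu\bigr)\,d\mu(x)
-\eps\int_{\R^d}\dv_x\partial_\mu U^\eps(t,\mu,x)\,d\mu(x)=0.
\end{equation}
Both have the same terminal datum $\cG$, and the Hamiltonian $H$ need not be convex.

Ceccherini Silberstein and Tonon \cite[Theorem 5.1]{CT} proved that $|U^\eps-U|\le C\sqrt\eps$. As far as we know, theirs is the only proof available. We give a shorter one, which also requires less of $U$.

\subsection{Overview of the existing literature}
The scheme of the proof, here as in \cite{CT}, is the finite dimensional doubling argument of Crandall and Lions \cite{CL84}. To run it on $\cP_2(\R^d)$ we borrow from three lines of work.

\begin{itemize}
\item \emph{Entropy penalization.} Daudin and Seeger \cite{DS}, following ideas of Feng and coauthors (see \cite{FK}), solve the comparison problem for \eqref{HJe} by adding a small multiple of the entropy to the doubled functional. They show that the maximizers have positive, locally Lipschitz densities. The proof in \cite{CT} relies on this regularity to bound the viscous term.

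\item \emph{The Hilbertian lift.} Lions \cite{Lions} proposed to regard a function of a measure as a function of a random variable. For first order equations this viewpoint is developed in \cite{GT,B}. The idiosyncratic operator is singular after lifting, and for this reason the lift is set aside in \cite{DS,CT}. We lift only the optimization problem, and read the equations on $\cP_2(\R^d)$.

\item \emph{Perturbed optimization.} Variational principles have replaced compactness in the theory of viscosity solutions since \cite{CL85}; see \cite{CGKPR,BEZ} for the Borwein--Preiss principle on $\cP_2(\R^d)$. Stegall's lemma is mentioned as a possible remedy in \cite{BC}, and Bertucci and Lions \cite{BL} apply it to the lift in order to treat first order equations. They observe that the resulting extremal point is optimally coupled with the perturbation. Lemma \ref{l:test} uses the same observation.
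\end{itemize}

\subsection{Main result and contributions}
With the notions of solution of \cite{CT}, recalled in Section \ref{s:setup}, we prove the following.

\medskip
\noindent\textbf{Theorem \ref{t:main}.}
\emph{Under Assumptions \ref{a:data}, let $U$ and $U^\eps$ be bounded viscosity solutions of \eqref{HJ0} and \eqref{HJe} with terminal datum $\cG$, and let $U^\eps$ be $W_1$-Lipschitz uniformly in time. Then $|U^\eps-U|\le C\sqrt\eps$, with an explicit constant $C$ depending only on $d$, $T$, $H$ and $\cG$.}
\medskip

The statement in \cite{CT} assumes in addition that $U$ is $W_2$-Lipschitz and weakly continuous. The latter is singled out there as the main restriction of the result. Our proof differs from that of \cite{CT} in three respects.

\begin{itemize}
\item[(1)] \textbf{Quadratic test functions.} On random variables, the moment penalization, the distance penalization and the Borwein--Preiss perturbation add up to a single square $\frac k2\|X-W\|^2$, up to a constant. At an extremal point, the pair $(X,W)$ is automatically an optimal coupling. This produces admissible differentials for both equations (Lemma \ref{l:test}). It replaces the search for maximizers in the weak topology and the differential calculus of $W_2^2$.

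\item[(2)] \textbf{One variation for the viscous term.} Moving the extremal point along a Lipschitz vector field gives an integration by parts formula for all such fields. This formula says that the Fisher information is finite. Applied to Lipschitz monotone approximations of the Brenier map, it also bounds the viscous term (Lemma \ref{l:visc}). The bound is that of \cite[Lemma 4.4]{CT}, but we need neither positivity nor local Lipschitz continuity of the density. The analysis of \cite[Lemmas 4.1 and 4.3]{CT}, and that of \cite[Section 3]{DS} behind it, is therefore avoided.

\item[(3)] \textbf{No a priori estimate on $U$.} A classical exponential weight in time absorbs the error in the Hamiltonian. An off-center time penalization ensures that only $U^\eps$ has to be controlled near $t=T$. Thus no Lipschitz bound on $U$ is used, either in the measure or in time (compare \cite[Lemma 4.2]{CT}).
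\end{itemize}

\subsection{Structure of the paper}
Section \ref{s:setup} contains the definitions, the hypotheses and the textbook results that we quote. The two lemmas are proved in Section \ref{s:lemmas}, and the theorem in Section \ref{s:vv}.

\section{The Wasserstein Space and its Subdifferential Calculus}\label{s:setup}

\subsection{Measures and random variables}
Let $\cP_2(\R^d)$ be the set of probability measures with finite second moment $\cM_2(\mu)=\int|x|^2d\mu$, and let $W_1\le W_2$ be the Wasserstein distances. Topological notions refer to $W_2$ unless stated otherwise. The coordinate projections are denoted by $\pi_i$. A plan is \emph{optimal} if it minimizes the quadratic cost among plans with the same marginals.

The \emph{entropy} is $\cE(\mu)=\int\log\mu\,d\mu$ if $\mu$ has a density, also denoted by $\mu$, and $+\infty$ otherwise. Since $\cE+\pi\cM_2$ is the relative entropy with respect to the Gaussian measure $e^{-\pi|x|^2}dx$, the functional $\cE$ is lower semicontinuous \cite[Section 9.4]{AGS} and
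\begin{equation}\label{e:ent}
\cE+\pi\cM_2\ge0.
\end{equation}
Measures of finite entropy are dense, as one sees by Gaussian convolution. We say that $\mu$ has \emph{finite Fisher information}, and write $\cI(\mu)<\infty$, if it has a density with distributional gradient $\nabla\mu=S\mu$ for some $S\in L^2_\mu(\R^d;\R^d)$. In that case $\nabla\log\mu:=S$.

Let $\Omega$ be a product of uncountably many copies of $[0,1]$, with the product of the Lebesgue measures. Let $\bL=L^2(\Omega;\R^d)$, with norm $\|\cdot\|$. We write $F(X)$ for $F(\Law(X))$, and recall that $W_2(\Law(X),\Law(Y))\le\|X-Y\|$. The choice of $\Omega$ gives the following saturation property (a notion going back to \cite{HK}).
\begin{itemize}
\item[(S)] If $Z$ is a random vector in $\R^m$ and $\theta\in\cP_2(\R^m\times\R^d)$ has first marginal $\Law(Z)$, then $\theta=\Law(Z,V)$ for some $V\in\bL$.
\end{itemize}
Indeed, $Z$ depends on countably many coordinates. Any other coordinate is a uniform variable independent of $Z$, and can be used to sample from the disintegration of $\theta$ \cite[Lemma 3.22]{Kal}.

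\subsection{Sub- and superdifferentials}
The \emph{geometric tangent space} $\Tan^K_\mu$ is the closure of the set of plans $\gamma\in\cP_2(\R^{2d})$ with first marginal $\mu$ such that $(\pi_1,\pi_1+h\pi_2)_\#\gamma$ is optimal for some $h>0$. The closure is taken in the metric $W_\mu$ of \cite[Section 12.4]{AGS}; it will play no role, since all our plans belong to the set itself.

\begin{defn}[{See \cite[Section 2]{CT}}]\label{d:diff}
Let $F:[0,T]\times\cP_2(\R^d)\to(-\infty,+\infty]$ be lower semicontinuous and finite at $(t,\mu)$. Then $(r,\gamma)\in\partial^-F(t,\mu)$ if $r\in\R$, $\gamma\in\Tan^K_\mu$, and
\begin{equation}\label{e:subdiff}
F\bigl(t',(\pi_1+\pi_3)_\#\theta\bigr)-F(t,\mu)\ge r(t'-t)+\int p\cdot v\,d\theta(x,p,v)
+o\bigl(|t'-t|+\|\pi_3\|_{L^2_\theta}\bigr)
\end{equation}
for $t'\in[0,T]$ and $\theta\in\cP_2(\R^{3d})$ with $(\pi_1,\pi_2)_\#\theta=\gamma$. We write $(r,\gamma)\in\partial^+F$ when $(-r,(\pi_1,-\pi_2)_\#\gamma)\in\partial^-(-F)$. A map $p\in L^2_\mu(\R^d;\R^d)$ is identified with the plan $(\Id,p)_\#\mu$.
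\end{defn}

\subsection{Hypotheses and viscosity solutions}

\begin{assumption}\label{a:data}
There is $C_H>0$ such that, for all $x,y,p,q\in\R^d$ and $\mu,\nu\in\cP_2(\R^d)$,
\begin{equation}\label{e:H}
|H(x,p,\mu)-H(y,q,\nu)|\le C_H\bigl(1+|p|+|q|\bigr)\bigl(|x-y|+|p-q|+W_2(\mu,\nu)\bigr).
\end{equation}
The terminal datum $\cG$ is bounded and $W_1$-Lipschitz, with Lipschitz constant $L$.
\end{assumption}

Continuity and quadratic growth of $H$, which are also listed in \cite{CT}, follow from \eqref{e:H}.

\begin{defn}[See \cite{CT,DS}]\label{d:sol}
A continuous function $U$ is a \emph{viscosity solution of \eqref{HJ0}} if, for all $t\in[0,T)$ and $\mu\in\cP_2(\R^d)$,
\[
\pm\Bigl(-r+\int H(x,p,\mu)\,d\gamma(x,p)\Bigr)\le0\qquad\text{whenever }(r,\gamma)\in\partial^\pm U(t,\mu).
\]
A continuous function $U^\eps$ is a \emph{viscosity solution of \eqref{HJe}} if there is $K>0$, which may depend on $\eps$ and $U^\eps$, such that, for all $\delta>0$, $t\in[0,T)$ and $\mu\in\cP_2(\R^d)$ with $\cI(\mu)<\infty$,
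\[
\pm\Bigl(-r+\int\bigl(H(x,p(x),\mu)+\eps\,\nabla\log\mu(x)\cdot p(x)\bigr)\,d\mu(x)\Bigr)\le K\delta
\]
whenever $(r,p)\in\partial^\pm(U^\eps\mp\delta\cE)(t,\mu)$.
\end{defn}

\begin{rmk}\label{r:cont}
Requiring continuity adds nothing to the hypotheses of \cite[Theorem 5.1]{CT}. There $U$ is jointly weakly continuous, hence continuous. Moreover, the differentials of $U^\eps\mp\delta\cE$ are only defined for semicontinuous functions, so $U^\eps(\cdot,\mu)$ is continuous whenever $\cE(\mu)<\infty$. By density and the uniform Lipschitz bound, $U^\eps$ is jointly continuous.
\end{rmk}

\subsection{Classical tools}
We quote three results.
\begin{itemize}
\item[(T1)] \emph{Borwein--Preiss principle} (\cite{BP}; \cite[Chapter 1, Section 4]{CLSW}). Let $\Phi\not\equiv-\infty$ be an upper semicontinuous function, bounded above, from a Hilbert space to $[-\infty,+\infty)$. For every $\eta>0$ there are points $\bar z,w$ with $\|\bar z-w\|\le1$ and $\Phi(\bar z)\ge\sup\Phi-\eta$, such that $\Phi-\eta\|\cdot-w\|^2$ attains its maximum at $\bar z$.

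\item[(T2)] \emph{Brenier's theorem} (\cite{Bre}; \cite[Theorem 2.12]{Vil}). If $\mu$ has a density, every optimal plan in $\cP_2(\R^{2d})$ with first marginal $\mu$ has the form $(\Id,\nabla\phi)_\#\mu$, where $\phi:\R^d\to(-\infty,+\infty]$ is convex, lower semicontinuous and differentiable $\mu$-a.e.

\item[(T3)] \emph{Yosida approximation} (\cite[Proposition 2.6]{Brz}). For such a $\phi$, the maps $v_n=n\bigl(\Id-(\Id+\frac1n\partial\phi)^{-1}\bigr)$ are Lipschitz and monotone on $\R^d$. At every point of differentiability of $\phi$, they satisfy $|v_n|\le|\nabla\phi|$ and $v_n\to\nabla\phi$.
\end{itemize}

\section{Two Lemmata}\label{s:lemmas}

The first lemma shows that a quadratic function on $\bL$ is an admissible test function.

\begin{lem}\label{l:test}
Let $F:[0,T]\times\cP_2(\R^d)\to(-\infty,+\infty]$ be lower semicontinuous, let $\varphi\in C^1(\R\times\bL)$, and let $F+\varphi$ attain a finite minimum over $[0,T]\times\bL$ at $(t,X)$. Suppose that $\varphi(t,\cdot)-\frac k2\|\cdot\|^2$ is affine for some $k>0$. Set $\mu=\Law(X)$ and $P=\nabla_X\varphi(t,X)$. Then $\Law(X,X-P/k)$ is optimal, and
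\[
\bigl(-\partial_t\varphi(t,X),\,\Law(X,-P)\bigr)\in\partial^-F(t,\mu).
\]
\end{lem}

\begin{proof}
Put $W=X-P/k$, so that $\varphi(t,\cdot)=\frac k2\|\cdot-W\|^2$ up to a constant. By (S), every coupling of $\mu$ and $\Law(W)$ is the law of some pair $(X',W)$. Since $F(t,X')=F(t,X)$, minimality gives $\|X-W\|\le\|X'-W\|$. Hence $\Law(X,W)$ is optimal, and $\Law(X,-P)\in\Tan^K_\mu$ by definition, with $h=1/k$.

By (S) again, every $\theta$ in \eqref{e:subdiff} is the law of some triple $(X,-P,V)$. Minimality now gives
\begin{align*}
F(t',X+V)-F(t,X)&\ge\varphi(t,X)-\varphi(t',X+V)\\
&=-\partial_t\varphi(t,X)(t'-t)-\E[P\cdot V]+o\bigl(|t'-t|+\|V\|\bigr),
\end{align*}
which is \eqref{e:subdiff}.
\end{proof}

The second lemma is the counterpart of the identity $\Delta_x\frac k2|x-y|^2=kd$. The variation in its proof is that of Jordan, Kinderlehrer and Otto \cite{JKO}; see also \cite[Section 10.4]{AGS} for integration by parts inequalities of this type.

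\begin{lem}\label{l:visc}
In Lemma \ref{l:test}, suppose that $F=\delta\cE-u$, where $\delta>0$ and $u(t,\cdot)$ is $W_2$-Lipschitz. Then $\cI(\mu)<\infty$, $P=p(X)$ for some $p\in L^2_\mu(\R^d;\R^d)$, and
\[
-\int\nabla\log\mu\cdot p\,d\mu\le kd.
\]
\end{lem}

\begin{proof}
The minimum is finite, so $\cE(\mu)<\infty$ and $\mu$ has a density. Let $v:\R^d\to\R^d$ be Lipschitz. For small $|h|$ the map $\Id+hv$ is a bi-Lipschitz bijection, and a change of variables gives
\[
\cE\bigl(X+hv(X)\bigr)-\cE(X)=-\int\log\det(I+h\nabla v)\,d\mu=-h\int\dv v\,d\mu+O(h^2).
\]
Comparing the values of $F+\varphi$ at $(t,X)$ and $(t,X+hv(X))$, we obtain
\[
\delta h\int\dv v\,d\mu\le|h|\,\bigl(\Lip(u(t,\cdot))+\|P\|\bigr)\|v\|_{L^2_\mu}+O(h^2).
\]
Letting $h\to0^\pm$ shows that $v\mapsto\int\dv v\,d\mu$ is bounded for the $L^2_\mu$ norm. By the Riesz theorem, there is $S\in L^2_\mu(\R^d;\R^d)$ such that
\begin{equation}\label{e:ibp}
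-\int S\cdot v\,d\mu=\int\dv v\,d\mu\qquad\text{for every Lipschitz }v.
\end{equation}
For $v\in C_c^\infty$ this reads $\nabla\mu=S\mu$. Thus $\cI(\mu)<\infty$ and $\nabla\log\mu=S$.

By Lemma \ref{l:test} and (T2), $X-P/k=\nabla\phi(X)$ with $\phi$ convex and $\nabla\phi\in L^2_\mu$. Hence $P=p(X)$ with $p=k(\Id-\nabla\phi)$. The maps $v_n$ of (T3) are monotone, so $\dv v_n\ge0$ a.e., and \eqref{e:ibp} yields
\[
-\int S\cdot(\Id-v_n)\,d\mu=d-\int\dv v_n\,d\mu\le d.
\]
By (T3) and dominated convergence, $v_n\to\nabla\phi$ in $L^2_\mu$. Passing to the limit and multiplying by $k$ ends the proof.
\end{proof}

\section{The Vanishing Viscosity Limit}\label{s:vv}

\begin{thm}\label{t:main}
Let Assumptions \ref{a:data} hold and let $\eps>0$. Let $U$ and $U^\eps$ be bounded viscosity solutions of \eqref{HJ0} and \eqref{HJe}, respectively, with $U(T,\cdot)=U^\eps(T,\cdot)=\cG$. Suppose that $U^\eps$ is $W_1$-Lipschitz uniformly in time, with a constant that may depend on $\eps$. Then
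\[
\sup_{[0,T]\times\cP_2(\R^d)}|U^\eps-U|\le\Bigl(\frac{L^2}2+T\bigl(C_H+d\,e^{10C_HT}\bigr)\Bigr)\sqrt\eps.
\]
\end{thm}

\begin{proof}
The functions $-U$ and $-U^\eps$ satisfy the same hypotheses, with Hamiltonian $-H(x,-p,\mu)$ and datum $-\cG$. It is therefore enough to bound $U^\eps-U$ from above. By continuity and density, we may do so at a point $(t_0,X_0)$ with $t_0<T$ and $\cE(X_0)<\infty$. Set
\[
\kappa(t)=\frac{e^{10C_H(T-t)}}{\sqrt\eps},\qquad b_0=\bigl(C_H+d\,e^{10C_HT}\bigr)\sqrt\eps,
\]
and fix $b>b_0$. We use two further parameters $0<\eta\le\delta\le1$, with $\eta<T-t_0$. The constant $M$ below, and those implicit in $O(\cdot)$, may depend on everything except $\delta$ and $\eta$.

\medskip
\emph{Step 1: Doubling of variables.}
For $z=(s,t,X,Y)\in[0,T]^2\times\bL\times\bL$, let
\begin{align*}
\Psi_0(z)&=2\pi\delta\|X\|^2+\frac{\kappa(t)}2\|X-Y\|^2+\frac{(t-s-\eta)^2}{\eta^3}+b(T-t),\\
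\Phi(z)&=U^\eps(s,X)-\delta\cE(X)-U(t,Y)-\Psi_0(z).
\end{align*}
Extended by $-\infty$ to the Hilbert space $\R^2\times\bL\times\bL$, the function $\Phi$ is upper semicontinuous, and it is bounded above by \eqref{e:ent}. Let $\bar z=(\bar s,\bar t,\bar X,\bar Y)$ and $w$ be given by (T1), and put $\rho=\|\bar X-\bar Y\|$. Comparison with the point $(t_0,t_0+\eta,X_0,X_0)$ gives
\begin{equation}\label{e:lower}
\Phi(\bar z)\ge U^\eps(t_0,X_0)-U(t_0+\eta,X_0)-bT-O(\delta).
\end{equation}
Since $U$ and $U^\eps$ are bounded, \eqref{e:lower} and \eqref{e:ent} imply
\begin{equation}\label{e:M}
\delta\|\bar X\|^2+\rho^2+\frac{(\bar t-\bar s-\eta)^2}{\eta^3}\le M.
\end{equation}
From now on we take $\eta<1/M$. Then $0<\bar t-\bar s<2\eta$, and in particular $\bar s<T$.

\medskip
\emph{Step 2: For small $\delta$, we have $\bar t=T$.}
Suppose that $\bar t<T$. With $\Psi=\Psi_0+\eta\|\cdot-w\|^2$, the function
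\[
(\delta\cE-U^\eps)(s,X)+U(t,Y)+\Psi(s,t,X,Y)
\]
is minimal at $\bar z$. Let $\bar\mu,\bar\nu$ be the laws of $\bar X,\bar Y$, let $\bar\kappa=\kappa(\bar t)$, and set $P=\nabla_X\Psi(\bar z)$, $Q=-\nabla_Y\Psi(\bar z)$.

Freeze $(t,Y)$ and apply Lemmas \ref{l:test} and \ref{l:visc} to $F=\delta\cE-U^\eps$, with $k=\bar\kappa+4\pi\delta+2\eta$. Then freeze $(s,X)$ and apply Lemma \ref{l:test} to $F=U$, with $\bar\kappa+2\eta$ in place of $k$. We find that $\cI(\bar\mu)<\infty$, that $P=p(\bar X)$, and that
\[
\bigl(\partial_s\Psi(\bar z),p\bigr)\in\partial^+(U^\eps-\delta\cE)(\bar s,\bar\mu),\qquad
\bigl(-\partial_t\Psi(\bar z),\Law(\bar Y,Q)\bigr)\in\partial^-U(\bar t,\bar\nu).
\]
Definition \ref{d:sol} and the bound of Lemma \ref{l:visc} give
\[
-\partial_s\Psi(\bar z)+\E H(\bar X,P,\bar\mu)\le\eps kd+K\delta,\qquad
\partial_t\Psi(\bar z)+\E H(\bar Y,Q,\bar\nu)\ge0.
\]
We subtract these inequalities. The term of $\Psi_0$ depending on $t-s$ does not contribute to $(\partial_s+\partial_t)\Psi$. Using also $\kappa'=-10C_H\kappa$ and $\|\bar z-w\|\le1$, we obtain
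\begin{equation}\label{e:sub}
b+5C_H\bar\kappa\rho^2\le d\,e^{10C_HT}\sqrt\eps+\E\bigl[H(\bar Y,Q,\bar\nu)-H(\bar X,P,\bar\mu)\bigr]+O(\delta).
\end{equation}
By \eqref{e:M} we have $\delta\|\bar X\|=O(\sqrt\delta)$, so both $P$ and $Q$ are within $O(\sqrt\delta)$ of $\bar\kappa(\bar X-\bar Y)$ in $\bL$. Moreover, $\rho$ is bounded and $W_2(\bar\mu,\bar\nu)\le\rho$. By \eqref{e:H} and the Cauchy--Schwarz inequality, the expectation in \eqref{e:sub} is at most
\begin{align*}
C_H\bigl(1+\|P\|+\|Q\|\bigr)\bigl(2\rho+\|P-Q\|\bigr)
&=2C_H\rho+4C_H\bar\kappa\rho^2+O(\sqrt\delta)\\
&\le C_H\sqrt\eps+5C_H\bar\kappa\rho^2+O(\sqrt\delta),
\end{align*}
where we used $2\rho\le\sqrt\eps+\rho^2/\sqrt\eps\le\sqrt\eps+\bar\kappa\rho^2$. Hence $b\le b_0+O(\sqrt\delta)$. This is false once $\delta$ is below a threshold independent of $\eta$.

\medskip
\emph{Step 3: Estimate at the terminal time and conclusion.}
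Fix $\delta$ below this threshold, so that $\bar t=T$ and $\bar s>T-2\eta$. By \eqref{e:M}, $\Law(\bar X)$ belongs to the set $\{\cM_2\le M/\delta\}$, which does not depend on $\eta$ and is $W_1$-compact \cite[Proposition 7.1.5]{AGS}. As $s\to T$, the functions $U^\eps(s,\cdot)$ converge to $\cG$ pointwise. Being equi-Lipschitz for $W_1$, they converge uniformly on this set. Thus $U^\eps(\bar s,\bar X)-\cG(\bar X)\to0$ as $\eta\to0$, and by \eqref{e:ent}
\[
\Phi(\bar z)\le U^\eps(\bar s,\bar X)-\cG(\bar Y)-\frac{\rho^2}{2\sqrt\eps}
\le o(1)+L\rho-\frac{\rho^2}{2\sqrt\eps}\le o(1)+\frac{L^2}2\sqrt\eps.
\]
We combine this with \eqref{e:lower} and let $\eta\to0$, then $\delta\to0$, then $b\to b_0$. The result is
\[
U^\eps(t_0,X_0)-U(t_0,X_0)\le\frac{L^2}2\sqrt\eps+b_0T,
\]
which is the required bound.
\end{proof}

\begin{rmk}
By Remark \ref{r:cont}, Theorem \ref{t:main} contains \cite[Theorem 5.1]{CT}. The weak continuity assumed there becomes a consequence. In \cite{CT}, weak convergence means narrow convergence with bounded second moments, and it implies convergence in $W_1$. So if solutions $U^\eps$ as in the theorem exist along a sequence $\eps\to0$, then $U$ is a uniform limit of jointly weakly continuous functions, and is itself jointly weakly continuous.
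\end{rmk}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BEZ} E. Bayraktar, I. Ekren and X. Zhang, \emph{A smooth variational principle on Wasserstein space}, arXiv:2209.15028.

\bibitem{B} C. Bertucci, \emph{Stochastic optimal transport and Hamilton--Jacobi--Bellman equations on the set of probability measures}, arXiv:2306.04283.

\bibitem{BC} C. Bertucci and G. Ceccherini Silberstein, \emph{On the doubling of variables technique in first order Hamilton--Jacobi equations}, arXiv:2512.03652.

\bibitem{BL} C. Bertucci and P.-L. Lions, \emph{Non-linear Stegall's lemma and general Hamilton--Jacobi--Bellman equations on Wasserstein spaces}, arXiv:2606.31297.

\bibitem{BP} J. M. Borwein and D. Preiss, \emph{A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions}, Trans. Amer. Math. Soc. 303 (1987), 517--527.

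\bibitem{Bre} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{Brz} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CT} G. Ceccherini Silberstein and D. Tonon, \emph{On viscosity solutions of Hamilton--Jacobi equations in the Wasserstein space and the vanishing viscosity limit}, arXiv:2512.14568.

\bibitem{CLSW} F. H. Clarke, Yu. S. Ledyaev, R. J. Stern and P. R. Wolenski, \emph{Nonsmooth analysis and control theory}, Graduate Texts in Mathematics 178, Springer, 1998.

\bibitem{CGKPR} A. Cosso, F. Gozzi, I. Kharroubi, H. Pham and M. Rosestolato, \emph{Master Bellman equation in the Wasserstein space: uniqueness of viscosity solutions}, arXiv:2107.10535.

\bibitem{CL84} M. G. Crandall and P.-L. Lions, \emph{Two approximations of solutions of Hamilton--Jacobi equations}, Math. Comp. 43 (1984), 1--19.

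\bibitem{CL85} M. G. Crandall and P.-L. Lions, \emph{Hamilton--Jacobi equations in infinite dimensions. I. Uniqueness of viscosity solutions}, J. Funct. Anal. 62 (1985), 379--396.

\bibitem{DS} S. Daudin and B. Seeger, \emph{A comparison principle for semilinear Hamilton--Jacobi--Bellman equations in the Wasserstein space}, arXiv:2308.15174.

\bibitem{FK} J. Feng and T. G. Kurtz, \emph{Large deviations for stochastic processes}, American Mathematical Society, 2006.

\bibitem{GT} W. Gangbo and A. Tudorascu, \emph{On differentiability in the Wasserstein space and well-posedness for Hamilton--Jacobi equations}, J. Math. Pures Appl. 125 (2019), 119--174.

\bibitem{HK} D. N. Hoover and H. J. Keisler, \emph{Adapted probability distributions}, Trans. Amer. Math. Soc. 286 (1984), 159--201.

\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto, \emph{The variational formulation of the Fokker--Planck equation}, SIAM J. Math. Anal. 29 (1998), 1--17.

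\bibitem{Kal} O. Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.

\bibitem{Lions} P.-L. Lions, \emph{Lectures on mean field games}, Coll\`ege de France.

\bibitem{Vil} C. Villani, \emph{Topics in optimal transportation}, Graduate Studies in Mathematics 58, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
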